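\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\tr}{\operatorname{tr}}

\title{Global uniqueness and logarithmic stability\\ for nanoplates from measurements on an arc}
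\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We solve Calder\'on's problem for the sixth order equation which governs the bending of an isotropic nanoplate in strain gradient elasticity. We prove that loads and deflections on an arbitrarily short boundary arc determine a piecewise smooth nanoplate completely: its shape, its cracks and cavities, its rigid and elastic inclusions, its four stiffness coefficients and the coefficient of an elastic foundation. No smallness, analyticity or monotonicity is assumed. For smooth coefficients we also obtain a logarithmic stability estimate. The same results hold for isotropic energies of any higher order. The proof combines a reduction to a first order system with exponential solutions whose phases are polynomials of growing degree.

\section{Introduction}

This paper deals with the basic identifiability question for \emph{nanoplates}. Suppose that a short piece of the edge can be loaded at will, and that the deflection can be recorded there. How much of the structure is then known? We show that, for isotropic piecewise smooth materials, all of it is.

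Nanoplates serve as sensors and resonators, and neither their stiffness nor their defects are easy to inspect directly. At their scale the elastic response depends on size, an effect which is modeled by letting the energy depend on the gradient of the strain. The theory of Lam et al.\ \cite{Lam}, combined with Kirchhoff--Love kinematics \cite{KMZ}, leads to the equation
\begin{equation}\label{eq:intro}
\big((P_{ijlm}+P^h_{ijlm})u_{,lm}\big)_{,ij}-\big(Q_{ijklmn}u_{,lmn}\big)_{,ijk}=0\quad\hbox{in }\Omega\subset\R^2
\end{equation}
for the deflection $u$. For an isotropic material the tensors $\mathbb P+\mathbb P^h$ and $\mathbb Q$ are described by four functions.

With inverse problems in view, Morassi, Rosset, Sincich and Vessella \cite{MRSV1} studied the Neumann problem for \eqref{eq:intro} and proved strong unique continuation in the isotropic case. This led to bounds for the area of an elastic inclusion \cite{MRSV2}, to the determination of a foundation coefficient from interior data \cite{AMRSV}, and to uniqueness for a rigid inclusion \cite{MRS}. These three results use a single measurement and take the stiffness of the host plate as known. To our knowledge it was open whether boundary measurements determine the stiffness, or an elastic inclusion, even when all measurements on the whole boundary are available.

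This is the nanoplate form of Calder\'on's problem \cite{Ca}. For second order equations in the plane we recall the theorems of Nachman \cite{Na} and Bukhgeim \cite{Bu} for full data, and those of Imanuvilov, Uhlmann and Yamamoto \cite{IUY} and Harrach \cite{Ha} for data on an arc. For local data in higher dimensions see \cite{OA}. Logarithmic stability is proved in \cite{NS} for full data, and in \cite{AK} for local data and coefficients known near the whole boundary. The problem for the classical fourth order plate was studied by Ikehata \cite{Ik}; for full data results see \cite{BG}, and \cite{IY} for the closely related Lam\'e system. The two works nearest to ours both use full data. Albin, Guillarmou, Tzou and Uhlmann \cite{AGTU} determine first order systems of Dirac type up to a gauge. Bansal, Krishnan and Pattar \cite{BKP} determine perturbations $\sum_{j,k<m}A_{jk}\partial^j\db^k$ of $\partial^m\db^m$, given some boundary values of the $A_{jk}$. The latter result does not reach \eqref{eq:intro}, where the terms of orders five and six are unknown as well.

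We prove the following.

(a) Measurements on any boundary arc determine a piecewise smooth isotropic nanoplate, that is, its domain, its coefficients and the conditions on the inaccessible boundary (Theorem \ref{th:uniq}). In particular they determine elastic inclusions, with no assumption on the sign of the contrast.

(b) Smooth coefficients depend on these measurements with a logarithmic modulus of continuity, away from the inaccessible boundary (Theorem \ref{th:stab}). They are not assumed to be known anywhere. Already for the conductivity equation a modulus of logarithmic type is the best possible \cite{Ma}.

(c) If the material length scales are known, the measurements determine the thickness together with both Lam\'e moduli (Corollary \ref{cor:thick}). This is a size effect: in the classical theory the thickness cannot be separated from Young's modulus.

Two observations drive the proof. The first is that an isotropic operator of order $2m$ is exactly equivalent to a Dirac system, whose special form rules out the gauge. The second concerns local data. In a suitable conformal coordinate $w$, we use Bukhgeim-type solutions with a phase $\Phi$ such that $\Phi'=w^N(w-w_0)$, $|w_0|>1$, and the large parameter is the \emph{degree} $N$. These phases stay bounded for $|w|\le1$. The solutions can therefore be continued through the rest of the plate, whatever it contains, at a cost independent of $N$.

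Several other ingredients are borrowed. We write the operator as in \cite{BKP}, and we match holomorphic frames before potentials as in \cite{AGTU}. Solutions which are negligible near the inaccessible boundary were used in \cite{DKSU}, and the enlargement of the domain is as in \cite{AK}. Boundary determination by oscillating data and the crossing of interfaces by Runge approximation go back to Kohn and Vogelius \cite{KV}. We use infinitely many measurements, and anisotropic materials are not covered.

The paper is organized as follows. Section \ref{sec:not} fixes the notation. In Section \ref{sec:inv} we describe the model, state the theorems and deduce them from a boundary estimate (Proposition \ref{prop:bdry}) and an interior estimate (Proposition \ref{prop:int}). These estimates are proved in Section \ref{sec:est}. Three computational lemmas are proved in the Appendix.

\section{Notation}\label{sec:not}

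We identify $x\in\R^2$ with $z=x_1+ix_2$ and set $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$, $\db=\frac12(\partial_{x_1}+i\partial_{x_2})$. Smooth means $C^\infty$. Functions are complex valued unless otherwise stated, and the duality $\langle\cdot,\cdot\rangle$ is bilinear. The canonical basis of $\C^m$ is $e_0,\dots,e_{m-1}$, and $M^*$ is the conjugate transpose of $M$. Elements of $L^2(A)$ are extended by zero outside $A$. The letters $C>0$ and $\theta\in(0,1)$ stand for constants whose values may change at each occurrence.

\begin{definition}
A \emph{net} $\Sigma$ is a finite union of compact smooth simple arcs, any two of which meet at most at common endpoints. The endpoints are the \emph{vertices}, and the other points of $\Sigma$ are \emph{regular}. A regular point has arbitrarily small neighborhoods $W$ such that $(W,\Sigma\cap W)$ is diffeomorphic to a disk with a diameter. We use only such neighborhoods, and we call the two components $W^\pm$ of $W\setminus\Sigma$ the \emph{sides} of $\Sigma$ at that point.
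\end{definition}

\section{The inverse problem}\label{sec:inv}

\subsection{Nanoplate mechanical model}

The bilinear form of a nanoplate with middle surface $\Omega$ is
\[
a(u,v)=\int_\Omega(\mathbb P+\mathbb P^h)D^2u\cdot D^2v+\mathbb QD^3u\cdot D^3v+\kappa uv .
\]
We have added to the model of \cite{MRSV1} a real coefficient $\kappa$ of arbitrary sign, which may represent a Winkler foundation or inertia at a fixed frequency. For an isotropic material \cite[Section 3.1]{MRSV1},
\begin{align*}
(\mathbb P+\mathbb P^h)D^2u\cdot D^2v&=d_0\,\Delta u\,\Delta v+d_1D^2u\cdot D^2v,\\
\mathbb QD^3u\cdot D^3v&=(b_0-3b_1)D\Delta u\cdot D\Delta v+5b_1D^3u\cdot D^3v .
\end{align*}
In terms of the thickness $t$, the Lam\'e moduli $\mu,\lambda$ (with $\mu>0$, $2\mu+3\lambda>0$) and the length scales $l_0,l_1,l_2>0$, one has
\begin{equation}\label{eq:moduli}
\begin{aligned}
b_0&=\frac{\mu t^3l_0^2}{6},& d_0&=\frac{\mu t^3}{6}\,\frac{\lambda}{\lambda+2\mu}+\mu t\Big(2l_0^2-\frac{2}{15}l_1^2-l_2^2\Big),\\
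b_1&=\frac{\mu t^3l_1^2}{30},& d_1&=\frac{\mu t^3}{6}+\mu t\Big(\frac23l_1^2+2l_2^2\Big).
\end{aligned}
\end{equation}
We shall treat $b_0,b_1,d_0,d_1,\kappa$ as five independent unknown functions. Since
$D^nu\cdot D^nv=2^n\sum_{j+k=n}\binom nj\partial^j\db^ku\,\db^j\partial^kv$, we have
\begin{equation}\label{eq:form}
a(u,v)=\int_\Omega\sum_{j+k\le m}c_{jk}\,\partial^j\db^ku\;\db^j\partial^kv,\qquad c_{jk}=c_{kj},\quad c_{10}=c_{01}=0,
\end{equation}
with $m=3$ and
\begin{equation}\label{eq:cjk}
c_{30}=40b_1,\quad c_{21}=32b_0+24b_1,\quad c_{20}=4d_1,\quad c_{11}=16d_0+8d_1,\quad c_{00}=\kappa .
\end{equation}
From now on we consider \eqref{eq:form} for any fixed $m\ge2$.

\subsection{Variational formulation and main results}

\begin{definition}\label{def:plate}
A \emph{plate} is a triple $(\Omega,c,V)$ such that, for some net $\Sigma\subset\overline\Omega$:
\begin{itemize}
\item[(i)] $\Omega$ is a bounded connected open set with the cone property, and $\partial\Omega$ is a union of arcs of $\Sigma$;
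\item[(ii)] the functions $c=(c_{jk})$ are real, bounded, as in \eqref{eq:form}, smooth in $\Omega\setminus\Sigma$, and smooth up to the regular points of $\Sigma$ from each side lying in $\Omega$; moreover $c_{jk}\ge\alpha_0>0$ for $j+k=m$;
\item[(iii)] $V$ is a closed subspace of $H^m(\Omega)$, invariant under conjugation and containing $C_0^\infty(\Omega)$. At each regular point of $\partial\Omega$, for small $W$, each side $W^-\subset\Omega$ is either \emph{free}, which means that $\phi1_{W^-}\in V$ for all $\phi\in C_0^\infty(W)$, or \emph{restrained}, which means that the traces of $u|_{W^-}$ on $\Sigma\cap W$, $u\in V$, span a space of finite dimension.
\end{itemize}
\end{definition}

The interior arcs of $\Sigma$ are the interfaces of elastic inclusions. Free edges, cavities and the faces of cracks are free. Clamped edges, supported edges and the boundaries of rigid inclusions are restrained.

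We define $P:V\to V'$ by $\langle Pu,v\rangle=a(u,v)$, and use the same letter for the associated differential operator. By (ii) and the compactness of $H^m(\Omega)\subset H^{m-1}(\Omega)$, $P$ is a symmetric Fredholm operator of index zero.

A nonempty open arc $\Gamma\subset\partial\Omega$ is \emph{accessible} if it contains no vertex, $\Omega$ lies on one side of it only, and this side is free. We put $\tr u=(u,\partial_nu,\dots,\partial_n^{m-1}u)|_\Gamma$. A \emph{load on $\Gamma$} is a functional
\[
v\mapsto\sum_{j=0}^{m-1}\langle f_j,\partial_n^jv\rangle,\qquad f_j\in H^{j+\frac12-m}\hbox{ with compact support in }\Gamma .
\]
For $m=3$ the $f_j$ are, up to sign, the shear force and the two bending moments $\widehat V,\widehat M_n,\widehat M_n^h$ of \cite{MRSV1}. By the trace theorem, $f\in V'$ is a load on $\Gamma$ exactly when there is a compact subset of $\Gamma$ such that $f$ annihilates every $v\in V$ vanishing near it. The \emph{Cauchy data} on $\Gamma$ are
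\[
\mathcal C_\Gamma=\{(Pu,\tr u):u\in\cS(\Gamma)\},\qquad \cS(\Gamma)=\{u\in V:Pu\hbox{ is a load on }\Gamma\}.
\]

In what follows $(\Omega_i,c^{(i)},V_i)$, $i=1,2$, are two plates for which the same arc $\Gamma$ is accessible from the same side.

\begin{theo}[\bf Uniqueness]\label{th:uniq}
If the two plates have the same Cauchy data on $\Gamma$, then $\Omega_1=\Omega_2$, $c^{(1)}=c^{(2)}$ almost everywhere, and $V_1=V_2$.
\end{theo}

\begin{cor}\label{cor:thick}
The Cauchy data of a piecewise smooth isotropic nanoplate on $\Gamma$ determine $\mathbb P+\mathbb P^h$, $\mathbb Q$ and $\kappa$. If $l_0,l_1,l_2$ are known, they determine $t$, $\mu$ and $\lambda$.
\end{cor}

\begin{proof}
By \eqref{eq:cjk} we know $b_0,b_1,d_0,d_1,\kappa$. By \eqref{eq:moduli}, $b_1$ gives $\mu t^3$, then $d_1$ gives $\mu t$, and finally $d_0$ gives $\lambda/(\lambda+2\mu)$.
\end{proof}

We measure the discrepancy of the data by the reciprocity gap
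\[
\cG(u_1,u_2)=\langle P_1u_1,u_2\rangle-\langle P_2u_2,u_1\rangle,\qquad
d_\Gamma=\sup_{0\ne u_i\in\cS_i(\Gamma)}\frac{|\cG(u_1,u_2)|}{\|u_1\|_{H^m(\Omega_1)}\|u_2\|_{H^m(\Omega_2)}},
\]
where the loads act on the traces on $\Gamma$. Equal Cauchy data give $d_\Gamma=0$, because $P_2$ is symmetric. For the Neumann problem of \cite{MRSV1}, let $\mathcal N_i$ be the local Neumann-to-Dirichlet maps, defined on self-equilibrated loads. Then $\cG=\langle f_1,(\mathcal N_2-\mathcal N_1)f_2\rangle$ with $f_i=P_iu_i$, and so $d_\Gamma\le C\|\mathcal N_1-\mathcal N_2\|$.

We shall often use the formula
\begin{equation}\label{eq:gap}
\cG(u_1,u_2)=a_1(u_1,\chi u_2)-a_2(\chi u_1,u_2),
\end{equation}
valid for any smooth $\chi$ which has compact support in $(\Omega_1\cap\Omega_2)\cup\Gamma$ and equals $1$ near the supports of the loads.

\begin{theo}[\bf Logarithmic stability]\label{th:stab}
There is an integer $k_0$, depending only on $m$, with the following property. Assume that $\Omega_1=\Omega_2=\Omega$ is a smooth domain, that $V_1=V_2=V$, and that $c^{(i)}\in C^\infty(\overline\Omega)$ satisfy $\|c^{(i)}\|_{C^{k_0}(\overline\Omega)}\le M$. Let $K\subset\Omega\cup\Gamma$ be compact. If $d_\Gamma\le\eps$, $0<\eps\le\frac12$, then
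\begin{equation}\label{eq:stab}
\|c^{(1)}-c^{(2)}\|_{L^\infty(K)}\le C|\log\eps|^{-\theta},
\end{equation}
where $C$ and $\theta$ depend only on $m,\Omega,V,\Gamma,K,\alpha_0,M$.
\end{theo}

Both theorems rest on the next two propositions, which are proved in Section \ref{sec:est}. In them $d_\Gamma\le\eps$, $0<\eps\le\frac12$, and we are in one of two cases:
\begin{itemize}
\item[(U)] $d_\Gamma=0$; constants may depend on the two plates, but not on $\eps$;
\item[(S)] the assumptions of Theorem \ref{th:stab} hold; constants depend on the coefficients only through $\alpha_0$ and $M$.
\end{itemize}

\begin{prop}[\bf Boundary estimate]\label{prop:bdry}
For every $n$, the derivatives of order at most $n$ of $c^{(1)}-c^{(2)}$ are bounded by $C\eps^\theta$ on each compact subset of $\Gamma$. In case \emph{(S)} we require $k_0$ to be large in terms of $m$ and $n$.
\end{prop}

\begin{prop}[\bf Interior estimate]\label{prop:int}
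Let $O$ be the component of $(\Omega_1\cap\Omega_2)\setminus(\Sigma_1\cup\Sigma_2)$ adjacent to $\Gamma$. Then \eqref{eq:stab} holds for every compact $K\subset O\cup\Gamma$. In particular, if $d_\Gamma=0$ then $c^{(1)}=c^{(2)}$ in $O$.
\end{prop}

Theorem \ref{th:stab} is case (S) of Proposition \ref{prop:int}.

\begin{rem}\label{rem:unif}
The proofs use only a finite number of derivatives of the coefficients, which depends on $m$ (and on $n$ in Proposition \ref{prop:bdry}). Hence, in case (S), the lemmas below hold on the closure of the a priori class in a norm with one derivative less. This closure is compact, a fact which we use to make some constants uniform.
\end{rem}

\subsection{A first order system and unique continuation}

Where the coefficients are smooth, we integrate by parts in \eqref{eq:form} so as to remove every $\partial$ from $u$ and every $\db$ from $v$. This gives
\begin{equation}\label{eq:P}
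P=\sum_{j,k=0}^m(-\partial)^jp_{jk}\db^k,\qquad
\sum_{j,k=0}^mp_{jk}T^jS^k=\sum_{j+k\le m}(ST)^k(S+\db)^j(T+\partial)^jc_{jk},
\end{equation}
where $S,T$ are indeterminates. The matrix $(p_{jk})$ is Hermitian, and $p_{mm}=\sum_{j+k=m}c_{jk}>0$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:ft}
There is $n=n(m)$ such that each derivative of order $n$ of each $c_{jk}$ is a fixed linear combination, with constant coefficients, of the functions $p_{jk}$ and their derivatives.
\end{lem}

Put $L_ju=\sum_kp_{jk}\db^ku$, and define vectors $X=X[u]$, $Y=Y[u]$ in $\C^m$ by
\begin{equation}\label{eq:XY}
X_k=\db^ku,\qquad Y_{m-1}=L_mu,\qquad Y_{j-1}=L_ju-\partial Y_j\quad(1\le j\le m-1).
\end{equation}
Then $Pu=L_0u-\partial Y_0$. Eliminating $\db^mu$ by means of $Y_{m-1}=L_mu$, we obtain
\begin{equation}\label{eq:sys}
\db X=\sA X+\sB Y,\qquad\partial Y=\sC X-\sA^*Y-(Pu)e_0,
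\end{equation}
where
\[
\sA_{jk}=\delta_{j+1,k}\ \ (j<m-1),\quad \sA_{m-1,k}=-\frac{p_{mk}}{p_{mm}},\quad
\sB=\frac{e_{m-1}e_{m-1}^*}{p_{mm}},\quad \sC_{jk}=p_{jk}-\frac{p_{jm}p_{mk}}{p_{mm}} .
\]
Conversely, if $(X,Y)$ solves \eqref{eq:sys} with a function $f$ in place of $Pu$, then \eqref{eq:XY} holds with $u=X_0$, and $Pu=f$. Since $\sB$ and $\sC$ are Hermitian, \eqref{eq:sys} yields
\begin{equation}\label{eq:lagr}
Pu\,\overline v-u\,\overline{Pv}=\db\big(Y[v]^*X[u]\big)-\partial\big(X[v]^*Y[u]\big).
\end{equation}

\begin{lem}[\bf Carleman estimate]\label{lem:carl}
Let $O$ be a bounded open set and let $\cD=\operatorname{diag}(\db,\partial)+\mathsf M$ act on $\C^m\times\C^m$, with $\mathsf M\in L^\infty(O)$. There is $C$, depending only on $O$ and $\|\mathsf M\|_\infty$, such that for every real harmonic function $\psi$ in $O$
\[
\|e^\psi Z\|_{L^2(O)}\le C\|e^\psi\cD Z\|_{L^2(O)},\qquad Z\in C_0^\infty(O).
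\]
Moreover, if $e^{-\psi}f\in L^2(O)$, then $\cD Z=f$ has a solution with $\|e^{-\psi}Z\|_{L^2(O)}\le C\|e^{-\psi}f\|_{L^2(O)}$.
\end{lem}

\begin{proof}
For real $\phi$ and $g\in C_0^\infty$, integration by parts gives the classical inequality $\int e^{2\phi}|\db g|^2\ge\frac12\int\Delta\phi\,e^{2\phi}|g|^2$, and likewise for $\partial$. Take $\phi=\psi+s|z|^2$, with $s$ fixed and large enough to absorb $\mathsf M$. The same estimate holds for the transpose of $\cD$, so the last statement follows from the Hahn--Banach theorem.
\end{proof}

\begin{lem}[\bf Unique continuation]\label{lem:ucp}
Let $O$ be a connected open set.

\emph{(i)} Let $L=\sum_{j,k\le m}(-\partial)^j\ell_{jk}\db^k$ have smooth coefficients in $O$, with $\ell_{mm}$ nowhere zero. Given a disk $B\Subset O$ and a compact $K\subset O$, there is a compact $K'\subset O$ such that
\[
\|u\|_{L^\infty(K)}\le C\big(\|u\|_{C^{2m}(B)}+\|Lu\|_{L^\infty(K')}\big)^\theta\qquad\hbox{whenever }\|u\|_{C^{2m}(K')}\le1 .
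\]

\emph{(ii)} Let $O\subset\Omega$, and let $u\in H^m(O)$ satisfy $a(u,\phi)=0$ for all $\phi\in C_0^\infty(O)$. If $u$ vanishes in a disk, then $u=0$ in $O$. The same conclusion holds if $O$ contains a one-sided neighborhood of an accessible arc $\Gamma_0$, $\tr u=0$ on $\Gamma_0$, and $a(u,\phi)=0$ for all smooth $\phi$ with compact support in $O\cup\Gamma_0$.
\end{lem}

\begin{proof}
(i) The recursion \eqref{eq:XY}, with $\ell_{jk}$ in place of $p_{jk}$, gives a system $\cD Z=(0,-(Lu)e_0)$ for the bounded vector $Z=(X,Y)$. Apply Lemma \ref{lem:carl} to $Z$ times a cutoff supported in an annulus centered at $z_1$, with $\psi=-\tau\log|z-z_1|$. Optimizing in $\tau$ we get $\|Z\|_{L^2(B_{2r})}\le C(\|Z\|_{L^2(B_r)}+\|Lu\|_{L^2(B_{4r})})^\theta$ for concentric disks. We iterate along chains of disks, and pass from $L^2$ to $L^\infty$ by interpolation.

(ii) Off $\Sigma$ the function $u$ is smooth and (i) applies. Suppose that $u$ vanishes on one side at a regular point of $\Sigma\cap O$. Replace the coefficients on that side by a smooth extension of those on the other side. Then $u$ is still a weak solution, so it is smooth and vanishes near the point. The finitely many vertices do not disconnect $O$, and the first assertion follows. For the second, extend $u$ by zero across $\Gamma_0$.
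\end{proof}

\begin{lem}\label{lem:dual}
\emph{(i)} Let $D_0\subset\Omega$ be a disk. For every $F\in V'$ there is $u\in V$ such that $Pu-F\in L^2(D_0)$ and $\|u\|_{H^m}+\|Pu-F\|_{L^2}\le C\|F\|_{V'}$.

\emph{(ii)} Let $\mathcal L\subset V'$ be a linear subspace. If $F\in V'$ annihilates every $u\in V$ with $Pu\in\mathcal L$, then $F=P\varphi$ for some $\varphi\in V$ which is annihilated by $\mathcal L$.
\end{lem}

\begin{proof}
(i) If $(P+i1_{D_0})u=0$, testing with $\overline u$ and taking imaginary parts gives $u=0$ in $D_0$. Hence $u=0$ by Lemma \ref{lem:ucp}. Thus $P+i1_{D_0}$ is invertible. Its inverse depends continuously on the coefficients, so $C$ is uniform in case (S).

(ii) Since $F$ annihilates $\ker P$, we have $F=P\varphi_0$ for some $\varphi_0$. If $f\in\mathcal L$ annihilates $\ker P$, then $f=Pu$ for some $u$, and $\langle f,\varphi_0\rangle=\langle F,u\rangle=0$. As $\ker P$ has finite dimension, there is $\varphi_1\in\ker P$ with $\langle f,\varphi_0\rangle=\langle f,\varphi_1\rangle$ for all $f\in\mathcal L$. Take $\varphi=\varphi_0-\varphi_1$.
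\end{proof}

\subsection{Proof of the uniqueness theorem}

We first show that measurements can be moved across a region where the plates are known to agree.

\begin{lem}\label{lem:transfer}
Assume $d_\Gamma=0$. Let $\omega\subset\Omega_1\cap\Omega_2$ be a connected open set, relatively compact in $(\Omega_1\cap\Omega_2)\cup\Gamma$, which contains a one-sided neighborhood of a subarc $\Gamma_0\subset\Gamma$, and in which $c^{(1)}=c^{(2)}$. Let $B\subset\omega$ be a smooth Jordan domain with $\overline B\subset\Omega_1\cap\Omega_2$. Cut $\overline B$ out of both plates, leaving $\partial B$ free. Then the reciprocity gap vanishes for solutions loaded on $\partial B$.
\end{lem}

\begin{proof}
Take $\chi=1$ near $\overline\omega$ in \eqref{eq:gap}. The right-hand side defines a continuous bilinear form $\cG$ on $V_1\times V_2$. It vanishes on $\cS_1(\Gamma_0)\times\cS_2(\Gamma_0)$, and also when one argument has compact support in $\omega\cup\Gamma_0$.

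Fix $u_2\in\cS_2(\Gamma_0)$. By Lemma \ref{lem:dual}(ii), $\cG(\cdot,u_2)=P_1\varphi$ with $\tr\varphi=0$ on $\Gamma_0$. By Lemma \ref{lem:ucp}(ii), $\varphi=0$ in $\omega$, hence in $B$. Therefore $\cG(u_1,u_2)=a_1(u_1,\varphi)=0$ for every $u_1\in V_1$ whose restriction to $\Omega_1\setminus\overline B$ is loaded on $\partial B$ only. Now fix such a $u_1$ and repeat the argument in the second variable. We get $\cG(u_1,u_2)=0$ when both restrictions are loaded on $\partial B$. The integrals over $B$ cancel in \eqref{eq:gap}, and what remains is the gap of the restrictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
Put $\Sigma=\Sigma_1\cup\Sigma_2$. Let $\Xi$ consist of the vertices of both nets and of the boundaries of $\Sigma_1\cap\Sigma_2$ relative to $\Sigma_1$ and to $\Sigma_2$. Near each point of $\Sigma\setminus\Xi$ the set $\Sigma$ is a single smooth arc. The set $\Xi$ is a finite union of compact nowhere dense subsets of arcs. It has therefore topological dimension zero, and it disconnects no plane domain \cite[Chapters II and IV]{HW}. Let $\Omega_*$ be the component of $(\Omega_1\cap\Omega_2)\setminus\Xi$ adjacent to $\Gamma$.

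\smallskip
\emph{Step 1: $c^{(1)}=c^{(2)}$ in $\Omega_*$.}
Consider the set of points of $\Omega_*$ near which $c^{(1)}=c^{(2)}$ a.e. By Proposition \ref{prop:int} it has a component $U$ adjacent to $\Gamma$. It suffices to show that any $x\in\Omega_*\cap\overline U$ belongs to $U$.

Let $W\subset\Omega_*$ be a small neighborhood of $x$, and let $W^-$ be a component of $W\setminus\Sigma$ which meets $U$. Take a disk $B\Subset W^-\cap U$ and join it to $\Gamma$ inside $U$. By Lemma \ref{lem:transfer}, Proposition \ref{prop:int} applies to the plates $\Omega_i\setminus\overline B$ and to an arc of $\partial B$. Hence $W^-\subset U$, and we are done if $x\notin\Sigma$. If $x\in\Sigma$, we repeat the argument with a smooth Jordan domain $B\subset W^-$, $\overline B\subset W$, such that $\partial B\cap\Sigma$ is an arc around $x$. This gives $c^{(1)}=c^{(2)}$ on the other side $W^+$, so that $W\subset U$.

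By Lemma \ref{lem:ucp}(ii) it follows that
\begin{equation}\label{eq:same}
u_1=u_2\hbox{ in }\Omega_*\quad\hbox{whenever }u_i\in\cS_i(\Gamma)\hbox{ have the same Cauchy data.}
\end{equation}

\emph{Step 2: $\Omega_1=\Omega_2$.}
Suppose that $x\in\partial\Omega_*\cap(\Omega_2\setminus\Xi)$. Then $x$ is a regular point of $\partial\Omega_1$, and a small neighborhood $W\Subset\Omega_2$ has a side $W^-\subset\Omega_*$. We use the following consequence of Lemmas \ref{lem:dual}(ii) and \ref{lem:ucp}(ii). If $F\in V_2'$ annihilates $\cS_2(\Gamma)$ and is supported in a compact set $K\subset W$ with $\Omega_2\setminus K$ connected, then $F=P_2\varphi$ with $\varphi\in V_2$ vanishing outside $K$.

Suppose that $W^-$ is restrained in the first plate. By \eqref{eq:same} there is $0\ne h\in C_0^\infty(\Sigma\cap W)$ such that $F(u)=\int_\Sigma hu\,ds$ annihilates $\cS_2(\Gamma)$. Taking for $K$ an arc, we get $\varphi=0$ and $F=0$, a contradiction.

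Suppose that $W^-$ is free. Take $\phi\in C_0^\infty(W)$ with $\phi(x)=1$. By \eqref{eq:same}, $F(u)=a_1(u,\phi1_{W^-})$ annihilates $\cS_2(\Gamma)$. Take for $K$ a closed half-disk in $W\cap\overline{W^-}$ which contains the support of $\phi1_{W^-}$. Then $\varphi-\phi$ solves the homogeneous equation in $W^-$ and vanishes in $W^-\setminus K$. Hence $\varphi=\phi1_{W^-}$ in $W$. This is again a contradiction, because $\phi1_{W^-}\notin H^1(W)$.

Since $\Omega_2\setminus\Xi$ is connected, it equals $\Omega_*$. By symmetry so does $\Omega_1\setminus\Xi$. A point of $\Omega_1\setminus\Omega_2$ would now lie on $\partial\Omega_2$, and near it $\partial\Omega_2$ would be contained in $\Xi$. This is impossible, because $\Xi$ contains no arc. By symmetry, $\Omega_1=\Omega_2=:\Omega$.

\smallskip
\emph{Step 3: $V_1=V_2$.}
By \eqref{eq:same}, $\cS_1(\Gamma)=\cS_2(\Gamma)$. By Lemmas \ref{lem:dual}(ii) and \ref{lem:ucp}(ii), this space and the smooth functions with compact support in $\Omega\cup\Gamma$ span a dense subspace of each $V_i$.
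\end{proof}

\section{Boundary and interior estimates}\label{sec:est}

Near $\Gamma$ we use as coordinates the arclength $s$ and the signed distance $\rho$, positive in the plates. Given an open subarc $\Gamma_0\Subset\Gamma$ and a small $\rho_0>0$, we put $D=\Gamma_0\times(-\rho_0,0)$. The \emph{enlarged plate} has domain $\Omega_i\cup\Gamma_0\cup D$. Its coefficients are smooth extensions of $c^{(i)}$, and its space consists of the $H^m$ functions whose restriction lies in $V_i$. If a solution on the enlarged plate is loaded in $D$ only, its restriction belongs to $\cS_i(\Gamma)$. We write $q=c^{(1)}-c^{(2)}$, and we may assume that $\eps$ is small.

\subsection{The estimate at the boundary}

The algebraic content of Proposition \ref{prop:bdry} is the following lemma, proved in the Appendix.

\begin{lem}\label{lem:alg}
Let $\ell\ge0$ be an integer, $l=l(j,k)=\ell-2(m-j-k)$, and $T_{jk}=(\partial_y-1)^j(\partial_y+1)^k$. Let $\hat q_{jk}$, $j+k\le m$, be numbers such that $\hat q_{jk}=\hat q_{kj}$, $\hat q_{10}=0$, and $\hat q_{jk}=0$ when $l<0$. If
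\[
\mathcal J(\hat q;\pi_1,\pi_2):=\sum_{j,k:\ l\ge0}4^{-j-k}\hat q_{jk}\int_0^\infty\frac{y^l}{l!}\,T_{jk}(\pi_1e^{-y})\,T_{jk}(\pi_2e^{-y})\,dy
\]
vanishes for all real polynomials $\pi_1,\pi_2$ of degree less than $m$, then $\hat q=0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:bdry}]
With $l$ as in the lemma, put $q^\ell_{jk}(s)=\partial_\rho^lq_{jk}(s,0)$ if $l\ge0$, and $q^\ell_{jk}=0$ otherwise. We prove by induction on $\ell$ that $|q^\ell|\le C\eps^\theta$ on compact subsets of $\Gamma$. Tangential derivatives are then estimated by interpolation.

Fix $\Gamma_0\Subset\Gamma$. Let $\mathcal F$ be the class of products of $e^{-y}$ with polynomials in $y$ whose coefficients lie in $C_0^\infty(\Gamma_0)$. For $N\ge1$ set $y=N\rho$. Taylor's formula expands $N^{-2m}e^{-iNs}P_ie^{iNs}$ in powers of $1/N$, with terms which preserve $\mathcal F$. The leading term is $(-\frac14)^mp^{(i)}_{mm}(s,0)(\partial_y^2-1)^m$, which maps $\mathcal F$ onto itself and annihilates
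\[
A_{i,0}=\phi_i(s)\pi_i(y)e^{-y},\qquad\phi_i\in C_0^\infty(\Gamma_0)\hbox{ real},\quad\deg\pi_i<m .
\]
We can thus choose recursively finitely many $A_{i,n}\in\mathcal F$ such that
\[
u_i^0=\chi(\rho)e^{iNs}\sum_nN^{-n}A_{i,n}(s,N\rho)
\]
solves the equation in $\Omega_i$ up to an error $O(N^{-m-\ell-2})$ in $L^2$. Here $\chi$ is a cutoff equal to $1$ near $0$. We remove the error by Lemma \ref{lem:dual}(i) on the enlarged plate, with $D_0\subset D$. We obtain $u_i\in\cS_i(\Gamma)$ with $\|u_i-u_i^0\|_{H^m}\le CN^{-m-\ell-2}$ and $\|u_i\|_{H^m}\le CN^m$. Formula \eqref{eq:gap}, applied to $u_1$ and $\overline{u_2}$, gives
\[
\Big|\int\sum_{j,k}q_{jk}\,\partial^j\db^ku_1^0\;\overline{\partial^j\db^ku_2^0}\Big|\le C\eps N^{2m}+CN^{-\ell-2}.
\]

To leading order, and up to unimodular factors which cancel in the product, $\partial$ and $\db$ act on the amplitudes as $\frac N2(\partial_y-1)$ and $\frac N2(\partial_y+1)$. Expand $q_{jk}$ in powers of $\rho=y/N$. The coefficient $q^{\ell'}_{jk}$ then contributes at order $N^{2m-1-\ell'}$. Using the induction hypothesis for $\ell'<\ell$, we find
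\[
\Big|\int\phi_1\phi_2\,\mathcal J(q^\ell(s);\pi_1,\pi_2)\,ds\Big|\le C\big(N^{-1}+N^{\ell+1}\eps^\theta\big).
\]
The constant is uniform for $\phi_i$ bounded in $C^{n_1}$, where $n_1=n_1(m,\ell)$. By Lemma \ref{lem:alg}, each $q^\ell_{jk}$ is a fixed linear combination of finitely many quantities $\mathcal J(q^\ell;\pi_1,\pi_2)$. Choosing $N=\eps^{-\theta/(\ell+2)}$, we see that $q^\ell$ is bounded by a power of $\eps$ in a negative Sobolev norm on compact subarcs of $\Gamma_0$. Interpolation with the bounds on its derivatives completes the induction.
\end{proof}

\subsection{Exponential solutions}

We now prepare the proof of Proposition \ref{prop:int}. It suffices to prove \eqref{eq:stab} near a given point $z_0\in O\cup\Gamma$. If $z_0\in\Gamma$ we choose $\Gamma_0\ni z_0$.

Let $n_0=n_0(m)$ be a sufficiently large number of derivatives. Extend $c^{(1)}$ smoothly to $\overline D$, with controlled $C^{n_0}$ norm, and extend $q$ by Borel's series
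\[
\sum_{l\ge0}\partial_\rho^lq(s,0)\frac{\rho^l}{l!}\,\chi(\rho/\sigma_l),\qquad\chi\in C_0^\infty(-1,1),\quad\chi=1\hbox{ near }0 .
\]
Here $\sigma_l=\rho_0/2$ for $l\le n_0$, and the other $\sigma_l\le\rho_0/2$ are so small that the series converges in $C^\infty$ and its tail has $C^{n_0}$ norm at most $\eps$. Put $c^{(2)}=c^{(1)}-q$. Then $q=0$ in $D'=D\cap\{\rho<-\rho_0/2\}$, and $\|q\|_{C^{n_0}(D)}\le C\eps^\theta$ by Proposition \ref{prop:bdry}. In case (U), $q=0$ in $D$.

From now on $\Omega_i,V_i,P_i$ refer to these enlarged plates. Taking $\chi=1$ near $\overline D$ in \eqref{eq:gap} and separating the integrals over $D$, we get, for some $\theta_0>0$,
\begin{equation}\label{eq:gapD}
\Big|\int_{D'}P_1u_1\,\overline{u_2}-u_1\overline{P_2u_2}\Big|\le C\eps^{\theta_0}\|u_1\|_{H^m}\|u_2\|_{H^m}\qquad\hbox{if }u_i\in V_i,\ P_iu_i\in L^2(D').
\end{equation}

Join $z_0$ to a point $z_\infty\in D'$, $z_\infty\ne z_0$, by a simple arc in $O\cup\Gamma_0\cup D$. Let $\mathcal U\Subset O\cup\Gamma_0\cup D$ be a thin simply connected neighborhood of this arc, and fix a disk $D_0\subset D'\setminus\overline{\mathcal U}$. Let $\zeta$ map $\mathcal U$ conformally onto the unit disk, with $\zeta(z_\infty)=0$. Choose
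\[
|\zeta(z_0)|<\varrho_0<\varrho<\varrho_1<\varrho_2<1\qquad\hbox{and set}\qquad w=\varrho_0/\zeta .
\]
The coordinate $w$ identifies $\mathcal U$ with $\{\varrho_0<|w|\le\infty\}$, and $|w(z_0)|>1$. Sets of the form $\{|w|>R\}$ will always include $z_\infty$. Fix $r>1$ and $R$ such that
\[
r^{12}<|w(z_0)|<R,\qquad\{|w|\ge R\}\subset D' .
\]
With $R_j=R^2+j$, we shall use the annuli
\[
\cA=\{\varrho<|w|<R_3\},\quad\cA_1=\{\varrho_2<|w|<R_2\},\quad\cA_0=\{1<|w|<R_1\},\quad\cR=\{\varrho<|w|<1\}.
\]

We drop the index $i$ for the rest of this subsection. There is a smooth invertible matrix $F$ in $\mathcal U$ such that $\db F=\sA F$. Indeed, $\db-\sA$ defines a holomorphic vector bundle, and such bundles on a disk are trivial; see \cite[Section 1]{AGTU}. A Neumann series gives nearby frames for nearby matrices $\sA$. By compactness, in case (S) we may assume that $F^{\pm1}$ and the derivatives we need are uniformly bounded on $\{|w|\ge\varrho\}$. Writing $z'=dz/dw$, put
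\[
Z[u]=(\xi,\eta)=\big(F^{-1}X[u],\ \overline{z'}F^*Y[u]\big),\qquad\beta=F^{-1}\sB(F^{-1})^*,\qquad\gamma=|z'|^2F^*\sC F .
\]
\emph{Until Step 3 of Section \ref{sec:interior}, $\partial$, $\db$ and integrals over annuli refer to the variable $w$.} System \eqref{eq:sys} becomes
\begin{equation}\label{eq:sysw}
\cD Z[u]:=(\db\xi-\beta\eta,\ \partial\eta-\gamma\xi)=\big(0,\,-|z'|^2(Pu)F^*e_0\big).
\end{equation}

We call $u\in V$ \emph{admissible} if $Pu\in L^2(D_0\cup\{|w|>R_2\})$. The next lemma turns approximate local solutions into admissible functions. Its constant depends on the weight only through a bound in $\cR$.

\begin{lem}[\bf Continuation to the whole plate]\label{lem:glue}
Let $\psi(w)$ be real and harmonic in $\C$, with $|\psi|\le C_0$ in $\cR$. Let $Z_0\in L^2(\cA)$ satisfy
\[
\|e^{-\psi}\cD Z_0\|_{L^2(\cA)}+\|Z_0\|_{L^2(\cR)}\le\Lambda .
\]
Then there is an admissible $u$ such that
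\begin{gather*}
\|e^{-\psi}(Z[u]-Z_0)\|_{L^2(\cA_1)}+\|u\|_{L^2(D_0)}+\|Pu\|_{L^2(D_0)}\le C\Lambda,\\
\|u\|_{H^m}\le C\big(\|Z_0\|_{L^2(\cA)}+\Lambda\sup\nolimits_\cA e^\psi\big),
\end{gather*}
where $C$ depends on $\psi$ only through $C_0$.
\end{lem}

\begin{proof}
Let $K=\{\varrho_1\le|w|\le\varrho_2\}$. We first prove an approximation property.

\emph{Claim.} Let $\delta>0$. For every $v\in L^2(\cR)$ with $Pv=0$ in $\cR$, there is $h\in V$ such that $Ph\in L^2(D_0\cup\{|w|>1\})$ and
\[
\|v-h\|_{L^2(K)}\le\delta\|v\|_{L^2(\cR)},\qquad\|h\|_{H^m}+\|Ph\|_{L^2}\le C_\delta\|v\|_{L^2(\cR)} .
\]
Suppose that $f\in L^2(K)$ annihilates all $h\in V$ with $Ph\in L^2(D_0\cup\{|w|>1\})$. By Lemma \ref{lem:dual}(ii), $f=P\varphi$ with $\varphi=0$ in $D_0\cup\{|w|>1\}$. This set meets both components of $\Omega\setminus K$, so $\varphi$ is supported in $K$, and $\langle f,v\rangle=a(\varphi,v)=0$. Hence each $v$ is a limit in $L^2(K)$ of such functions $h$. If no constant $C_\delta$ existed, we could take a sequence of normalized counterexamples $v_n$ with constants tending to infinity. By interior regularity a subsequence converges in $L^2(K)$ to a solution $v$. A single $h$ with $\|v-h\|_{L^2(K)}<\delta/2$ then gives a contradiction. In case (S) the coefficients vary with $n$ too. We may assume that they converge, and we correct $h$ by terms tending to zero by means of Lemma \ref{lem:dual}(i). This proves the Claim.

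Let $\chi$ be a smooth function, equal to $1$ near $\{|w|\ge\varrho_2\}$, with compact support in $\{|w|>\varrho_1\}$. Given $f\in L^2(K)$, Lemma \ref{lem:carl} and \eqref{eq:sysw} provide a solution $v$ of $Pv=f$ in $\cA$ with $\|e^{-\psi}Z[v]\|_{L^2(\cA)}\le C\|f\|_{L^2}$. Lemma \ref{lem:dual}(i) provides $g\in V$ with $Pg-f\in L^2(D_0)$. Then $v-g$ solves the homogeneous equation in $\cR$, and its $L^2(\cR)$ norm is at most $C\|f\|_{L^2}$, because $\psi$ is bounded there. Let $h$ approximate $v-g$ as in the Claim, and put
\[
\mathcal Ef=\chi v+(1-\chi)(g+h),\qquad f'=-[P,\chi](v-g-h).
\]
On $\Omega\setminus\{|w|\ge R_3\}$ we have $P\mathcal Ef=f-f'$, up to a load in $L^2(D_0)$ of norm at most $C\|f\|_{L^2}$. By interior elliptic estimates, $f'\in L^2(K)$ and $\|f'\|_{L^2}\le\frac12\|f\|_{L^2}$ for a suitable fixed $\delta$. Iterating and summing, we solve the equation with right-hand side $f$ exactly, up to a load in $D_0$, and with the same bounds.

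By Lemma \ref{lem:carl} there is a solution $u_0$ of $Pu_0=0$ in $\cA$ such that $\|e^{-\psi}(Z[u_0]-Z_0)\|_{L^2(\cA)}\le C\Lambda$. The function $f=-[P,\chi]u_0\in L^2(K)$ has norm at most $C\Lambda$. Add to $\chi u_0$ the solution just constructed for this $f$, and cut the sum off between $|w|=R_2$ and $|w|=R_3$. The result is the required $u$. Its $H^m$ bound follows from interior elliptic estimates.
\end{proof}

For an integer $N\ge1$ we consider polynomial phases $\Phi$ with $\Phi(0)=0$, of two kinds:
\begin{itemize}
\item[(I)] $\Phi'=\pm w^{2N}$; in this case we put $\Lambda=N$;
\item[(II)] $\Phi'=\pm w^N(w-w_0)$ with $r^{12}\le|w_0|\le R^2$; in this case we put $\tau=|w_0|^N$ and $\Lambda=\tau^{1/4}$.
\end{itemize}
In both cases $|\Phi|\le C$ for $|w|\le1$, uniformly in $N$. We write $E=e^{\Phi-\overline\Phi}$, so that $|E|=1$. In case (I), differentiation shows that in $\cA$
\begin{equation}\label{eq:omega}
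Ew^N=\pm\partial(E\omega_N)+O(N),\qquad\omega_N=\frac{\overline w^N}{1+|w|^{2N}},\qquad|\omega_N|\le1,\quad|w^N\omega_N|\le1 .
\end{equation}
The following lemma is proved in the Appendix.

\begin{lem}\label{lem:osc}
In both cases, for every $g\in H_0^1(\cA)$,
\begin{equation}\label{eq:osc1}
\Big|\int Ew^Ng\Big|+\Big|\int E\overline w^Ng\Big|\le C\Lambda\|g\|_{H^1}.
\end{equation}
In case \emph{(II)}, for every $h\in C_0^2(\cA)$,
\begin{equation}\label{eq:osc2}
\Big|\int E|w|^{2N}h-\pi\tau E(w_0)h(w_0)\Big|\le C\tau^{9/10}\|h\|_{C^2}.
\end{equation}
\end{lem}

\begin{prop}[\bf Exponential solutions]\label{prop:cgo}
Let $\va$ be a constant unit vector, or $w$ times such a vector, and let $\vb$ be a constant unit vector. For each phase as above there are admissible functions of the first and of the second type, for which, respectively,
\[
Z[u]=\big(e^\Phi(w^N\va+x),\ e^{\overline\Phi}(v+y)\big),\qquad
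Z[u]=\big(e^\Phi(v+x),\ e^{\overline\Phi}(\overline w^N\vb+y)\big)\qquad\hbox{in }\cA_0 .
\]
For both types, with constants $C$ and $C_1>1$ independent of $N$ and $w_0$,
\begin{gather*}
\|v\|_{L^2(\cA_0)}+\|x\|_{H^1(\cA_0)}+\|y\|_{H^1(\cA_0)}+\|u\|_{L^2(D_0)}+\|Pu\|_{L^2(D_0)}\le C\Lambda,\\
\|u\|_{H^m}\le\exp(C_1^N).
\end{gather*}
In case \emph{(I)} we have in addition $|w^Nv|\le C$.
\end{prop}

\begin{proof}
We construct the first type. The second is obtained by exchanging the roles of $(\xi,\partial,w)$ and $(\eta,\db,\overline w)$. We need $v$ such that
\[
\|v\|_{L^2(\cA)}+\|\partial v-Ew^N\gamma\va\|_{L^2(\cA)}\le C\Lambda .
\]
In case (I), take $v=\pm E\omega_N\gamma\va$ and use \eqref{eq:omega}. In case (II), \eqref{eq:osc1} gives $|\int gEw^N\gamma\va|\le C\Lambda\|\partial g\|_{L^2}$ for $g\in H_0^1(\cA)$. The Hahn--Banach theorem then provides $v$ with $\partial v=Ew^N\gamma\va$ and $\|v\|_{L^2}\le C\Lambda$.

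Apply Lemma \ref{lem:glue} with $\psi=\operatorname{Re}\Phi$ and $Z_0=(e^\Phi w^N\va,e^{\overline\Phi}v)$. We obtain the stated bounds on $u$, and bounds on $x,y$ in $L^2(\cA_1)$. By \eqref{eq:sysw},
\[
\db x=\overline E\beta(v+y),\qquad\partial y=E\gamma x+Ew^N\gamma\va-\partial v\qquad\hbox{in }\cA_1 .
\]
The $H^1$ bounds in $\cA_0\Subset\cA_1$ follow.
\end{proof}

\subsection{The estimate in the interior}\label{sec:interior}

\begin{proof}[Proof of Proposition \ref{prop:int}]
Let $\nu$ be the largest integer such that $\eps^{\theta_0}\exp(2C_1^\nu)\le1$. Then
\begin{equation}\label{eq:nu}
r^{-\nu/2}\le C|\log\eps|^{-\theta}.
\end{equation}
Since $\sA_1=\sA_2$ in $D'$, the matrices $H^+=F_2^{-1}F_1$ and $H^-=F_1^{-1}F_2$ are holomorphic near $\{|w|\ge R\}$. Thus
\[
H^\pm=\sum_{n\ge0}h_n^\pm w^{-n},\qquad|h_n^\pm|\le CR^n .
\]
Let $H^\pm_\nu$ be the partial sums over $n\le\nu$, and put
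\[
\Theta=1+\max_{n\le\nu,\ \pm}|h_n^\pm|r^{-4n},\qquad J^\pm=\chi_0H_\nu^\pm+\chi_1(H^\pm-H_\nu^\pm).
\]
Here $\chi_0$ and $\chi_1$ are smooth functions of $|w|$ which pass from $0$ to $1$ in $[r^5,r^6]$ and in $[R^2,R^2+\frac12]$, respectively. Summing geometric series, and noting that $\sum_{n>\nu}R^nR^{2(N-n)}\le C$ when $N\le\nu/2$, we get
\begin{equation}\label{eq:J}
\|J^\pm\|_{C^2(\cA_0)}\le C\Theta,\qquad|w^N\db J^\pm|\le C\Theta r^{6N}\quad\hbox{for }N\le\nu/2 .
\end{equation}
The matrices
\[
Q=\gamma_2J^+-(J^-)^*\gamma_1,\qquad Q'=J^+\beta_1-\beta_2(J^-)^*
\]
have compact support in $\cA_0$, because near $|w|=R_1$ we have $J^\pm=H^\pm$, $\sB_1=\sB_2$ and $\sC_1=\sC_2$.

Let $u_i$ be exponential solutions for the two plates, with phases $\Phi$ and $-\Phi$ and with $N\le\nu/2$. Write $Z[u_i]=(\xi_i,\eta_i)$. In \eqref{eq:gapD} the right-hand side is at most $C$, and the integral over $D_0$ is at most $C\Lambda^2$. By \eqref{eq:lagr} and Stokes' theorem, the rest of the left-hand integral equals, up to sign,
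\[
\frac1{2i}\oint_{|w|=R_1}\eta_2^*H^+\xi_1\,dw+\xi_2^*(H^-)^*\eta_1\,d\overline w
=\int_{\cA_0}\db\big(\eta_2^*J^+\xi_1\big)-\partial\big(\xi_2^*(J^-)^*\eta_1\big).
\]
Using \eqref{eq:sysw} we arrive at
\begin{equation}\label{eq:main}
\Big|\int_{\cA_0}\eta_2^*(\db J^+)\xi_1-\xi_2^*(\db J^-)^*\eta_1+\xi_2^*Q\xi_1+\eta_2^*Q'\eta_1\Big|\le C\Lambda^2 .
\end{equation}

\emph{Step 1: $\Theta\le C$.}
Take a phase of kind (I), with $u_1$ of the first type and $u_2$ of the second. The four terms in \eqref{eq:main} are
\begin{gather*}
(w^N\vb^*+y_2^*)(\db J^+)(w^N\va+x_1),\qquad-(v_2+x_2)^*(\db J^-)^*(v_1+y_1),\\
E(v_2+x_2)^*Q(w^N\va+x_1),\qquad\overline E(w^N\vb^*+y_2^*)Q'(v_1+y_1).
\end{gather*}
Products without a factor $w^N$ contribute $O(N^2\Theta)$. Products with exactly one such factor contribute $O(N^2\Theta r^{6N})$. For the first term this follows from \eqref{eq:J}. For the last two it follows from $|w^Nv_i|\le C$ and from \eqref{eq:osc1}, applied to $x_2^*Q\va$ and $\vb^*Q'y_1$. The only other contribution is
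\[
\int_{\cA_0}w^{2N}\vb^*(\db J^+)\va=\frac1{2i}\oint_{|w|=R_1}w^{2N}\vb^*H^+\va\,dw .
\]
By the choice of $\va$ and $\vb$, this is $\pi$ times an arbitrary entry of $h^+_{2N+1}$ or $h^+_{2N+2}$. Exchanging the plates gives the same bound for $H^-$. Hence
\[
|h_n^\pm|r^{-4n}\le Cn^2r^{-n}\Theta\qquad\hbox{for }3\le n\le\nu .
\]
The right-hand side is at most $\Theta/2$ once $n$ exceeds a fixed number. For the remaining $n$ we use $|h_n^\pm|\le CR^n$. Thus $\Theta\le C+\Theta/2$.

\smallskip
\emph{Step 2: estimate of $Q$ and $Q'$.}
Take a phase of kind (II), with $N$ the integer part of $\nu/2$. Let both solutions be of the first type, with constant vectors $\va_1,\va_2$. Since $r^{6N}\le\tau^{1/2}$, the first two terms in \eqref{eq:main} contribute $O(\tau^{3/4})$, by \eqref{eq:J} and Step 1. The fourth contributes $O(\tau^{1/2})$. By Lemma \ref{lem:osc}, the third contributes
\[
\int E(\overline w^N\va_2^*+x_2^*)Q(w^N\va_1+x_1)=\pi\tau E(w_0)\,\va_2^*Q(w_0)\va_1+O(\tau^{9/10}).
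\]
Two solutions of the second type give the analogous formula for $Q'$. Therefore, by \eqref{eq:nu},
\begin{equation}\label{eq:Q}
|Q(w_0)|+|Q'(w_0)|\le C\tau^{-1/10}\le Cr^{-N}\le C|\log\eps|^{-\theta}\qquad\hbox{for }r^{12}\le|w_0|\le R^2 .
\end{equation}

\emph{Step 3: removal of the gauge.}
We return to the variable $z$ and work in $\mathcal U'=\{|w|>r^{12}\}$, which contains $z_0$ and $z_\infty$. We write $f\simeq0$ if $|f|\le C|\log\eps|^{-\theta}$ on each compact subset of $\mathcal U'$. Put
\[
G=F_2H_\nu^+F_1^{-1},\qquad G'=F_1H_\nu^-F_2^{-1}.
\]
By Step 1, these matrices and all the derivatives we need are bounded uniformly in $\eps$. By interpolation, the relations $\simeq$ below may therefore be differentiated. As $H_\nu^\pm$ are holomorphic,
\begin{equation}\label{eq:G1}
\db G=\sA_2G-G\sA_1,\qquad\db G'=\sA_1G'-G'\sA_2 .
\end{equation}
For $|w|\ge R^2$ we have $G,G'=I+O(R^{-\nu})$, and the two plates coincide. For $r^{12}<|w|\le R^2$ we have
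\[
Q=|z'|^2F_2^*(\sC_2G-G'^*\sC_1)F_1,\qquad Q'=F_2^{-1}(G\sB_1-\sB_2G'^*)(F_1^{-1})^* .
\]
Hence \eqref{eq:Q} gives, in all of $\mathcal U'$,
\begin{equation}\label{eq:G2}
G\sB_1\simeq\sB_2G'^*,\qquad\sC_2G\simeq G'^*\sC_1 .
\end{equation}
Taking adjoints, we see that \eqref{eq:G1} and \eqref{eq:G2} are symmetric under the exchange of the two plates and of $G,G'$.

Now $\sB_i$ is a positive multiple of $e_{m-1}e_{m-1}^*$. So the last column of the first relation in \eqref{eq:G2} gives $G_{j,m-1}\simeq0$ for $j<m-1$. Row $j$ of \eqref{eq:G1} then reads
\begin{equation}\label{eq:rows}
G_{j+1,k}\simeq\db G_{jk}+G_{j,k-1}\qquad(j<m-1,\ G_{j,-1}=0).
\end{equation}
By descending induction on $k$, \eqref{eq:rows} gives $G_{jk}\simeq0$ for all $j<k$. By ascending induction on $j$ it then gives
\begin{equation}\label{eq:Gg}
G_{jk}\simeq\binom jk\db^{j-k}g\qquad(k\le j),\qquad g=G_{00}.
\end{equation}
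The same holds for $G'$, with $g'=G'_{00}$.

Let $u$ be a fixed polynomial, with vectors $X,Y$ relative to $P_1$, and put $\hat X=GX$, $\hat Y=G'^*Y$. By \eqref{eq:Gg} and Leibniz' rule, $\hat X\simeq X[gu]$. By \eqref{eq:sys}, \eqref{eq:G1}, \eqref{eq:G2} and $G'^*e_0\simeq\overline{g'}e_0$,
\[
\db\hat X\simeq\sA_2\hat X+\sB_2\hat Y,\qquad\partial\hat Y\simeq\sC_2\hat X-\sA_2^*\hat Y-\overline{g'}(P_1u)e_0 .
\]
We compare this with \eqref{eq:sys} for $P_2$ and $gu$. We obtain successively $\hat Y_j\simeq Y_j[gu]$ for $j=m-1,\dots,0$, and finally
\[
P_2(gu)\simeq\overline{g'}P_1u .
\]

Since $c_{10}=c_{01}=0$, we have $P_i1=c^{(i)}_{00}$ and $P_iz=c_{00}^{(i)}z$. The choices $u=1$ and $u=z$ therefore give $[P_2,z]g\simeq0$, while $[P_2,z]1=0$. By \eqref{eq:P},
\[
L:=\partial[P_2,z]=\sum_{j,k}j(-\partial)^jp^{(2)}_{jk}\db^k,
\]
an operator to which Lemma \ref{lem:ucp}(i) applies. We have $L(g-1)\simeq0$, and $g-1=O(R^{-\nu})$ near $z_\infty$. Hence $g\simeq1$, and by symmetry $g'\simeq1$.

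It follows that $G\simeq G'\simeq I$. By \eqref{eq:G1} and \eqref{eq:G2}, $\sA_1\simeq\sA_2$, $\sB_1\simeq\sB_2$ and $\sC_1\simeq\sC_2$, that is, $p^{(1)}_{jk}\simeq p^{(2)}_{jk}$ for all $j,k$. By Lemma \ref{lem:ft}, $D^nq\simeq0$. Since $q$ vanishes near $z_\infty$ and $\mathcal U'$ is connected, integration along paths gives $q\simeq0$. This is \eqref{eq:stab} near $z_0$. In case (U), letting $\eps\to0$ gives $q=0$.
\end{proof}

\section{Appendix}

We shall use twice the following fact. If $(\sigma,\sigma')\in\C^2\setminus\{0\}$, then
\begin{equation}\label{eq:indep}
ST\ \hbox{ and }\ (S+\sigma')(T+\sigma)\ \hbox{ are algebraically independent},
\end{equation}
because their Jacobian $\sigma'T-\sigma S$ is not identically zero.

\begin{proof}[Proof of Lemma \ref{lem:ft}]
By \eqref{eq:P}, $p=\mathcal M(\partial,\db)c$ for a matrix $\mathcal M$ of polynomials. By \eqref{eq:indep}, $\mathcal M(\sigma,\sigma')$ is injective for all $(\sigma,\sigma')\in\C^2\setminus\{0\}$, so its maximal minors have no common zero outside the origin. By Hilbert's Nullstellensatz, the ideal they generate contains every monomial $\sigma^j\sigma'^k$ of some degree $n$. By Cramer's rule, each such monomial times the identity matrix equals $\mathcal M'\mathcal M$ for some polynomial matrix $\mathcal M'$. Hence $\partial^j\db^kc=\mathcal M'(\partial,\db)p$.
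\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
Replace $\pi_1,\pi_2$ by $e^{-2Sy},e^{-2Ty}$, with $S,T$ small. Then $\mathcal J$ becomes
\[
\sum_{j,k}\hat q_{jk}\frac{\big((1+S)(1+T)\big)^j(ST)^k}{(2+2S+2T)^{l+1}}=(2+2S+2T)^{2m-\ell-1}\,\mathcal Q\Big(\frac{-S}{1+S+T},\frac{-T}{1+S+T}\Big),
\]
where
\[
\mathcal Q(S,T)=\sum_{j+k\le m}4^{-j-k}\hat q_{jk}\big((1+S)(1+T)\big)^j(ST)^k .
\]
By assumption, the Taylor series of the left-hand side lies in the ideal $(S^m,T^m)$. The change of variables on the right is an involution which preserves this ideal, so $\mathcal Q$ lies in it too. Since $\mathcal Q$ is symmetric and has degree at most $m$ in each variable,
\[
\mathcal Q(S,T)=S^mf(T)+T^mf(S),\qquad\deg f\le m .
\]
In other words, in the symmetric algebra over the space of polynomials of degree at most $m$, $\mathcal Q$ is the product of the two linear elements $S^m$ and $f$.

As $\hat q_{jk}=\hat q_{kj}$, we have $\mathcal Q(S,T)=\mathcal Q(-1-S,-1-T)$. Hence $(1+S)^m$ is also a linear factor of $\mathcal Q$. By unique factorization, $f=b(1+S)^m$ for some constant $b$. Then
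\[
bS^m=\mathcal Q(S,0)=\sum_j4^{-j}\hat q_{j0}(1+S)^j .
\]
Differentiating at $S=-1$ and using $\hat q_{10}=0$, we get $b=0$. Thus $\mathcal Q=0$, and $\hat q=0$ by \eqref{eq:indep}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
The second integral in \eqref{eq:osc1} is the conjugate of an integral of the first kind, with phase $-\Phi$. So we consider only the first. In case (I) the estimate follows from \eqref{eq:omega} by integration by parts.

In case (II) we have $N\le C\log\tau$, and
\begin{equation}\label{eq:dE}
Ew^N=\pm\frac{\partial E}{w-w_0},\qquad E|w|^{2N}=-\frac{\partial\db E}{|w-w_0|^2}.
\end{equation}
Let $\chi_\delta(w)=\chi((w-w_0)/\delta)$, where $\chi\in C_0^\infty(\C)$ equals $1$ near $0$. For the values of $\delta$ used below $N\delta$ is bounded, so that $w^N=w_0^N(1+O(N\delta))$ on the support of $\chi_\delta$.

Take first $\delta=\tau^{-1/2}$. By H\"older's inequality, $|\int Ew^N\chi_\delta g|\le C\tau\delta^{3/2}\|g\|_{L^4}$. By \eqref{eq:dE} and integration by parts,
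\[
\Big|\int Ew^N(1-\chi_\delta)g\Big|\le C\delta^{-1/2}\|g\|_{L^4}+C(1+|\log\delta|)^{1/2}\|\partial g\|_{L^2}.
\]
Since $H_0^1\subset L^4$, this proves \eqref{eq:osc1}.

Now take $\delta=\tau^{-9/20}$ and $\|h\|_{C^2}\le1$. By \eqref{eq:dE} and two integrations by parts, $\int E|w|^{2N}(1-\chi_\delta)h=O(\delta^{-2})=O(\tau^{9/10})$. On the support of $\chi_\delta$,
\[
|w|^{2N}h=\tau^2\big(h(w_0)+O(N\delta)\big),\qquad E=E(w_0)e^{\pm i\operatorname{Im}(w_0^N(w-w_0)^2)}+O(N\tau\delta^3).
\]
The two errors contribute $O(N\tau^3\delta^5)=O(N\tau^{3/4})$ to the integral. Finally, after rescaling, the stationary phase formula with large parameter $\tau\delta^2$ gives
\[
\tau^2\int\chi_\delta\,e^{\pm i\operatorname{Im}(w_0^N(w-w_0)^2)}=\pi\tau+O(\delta^{-2}).
\]
This proves \eqref{eq:osc2}.
\end{proof}

\end{document}
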